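# A short proof of the Adler–Veselov criterion for the Cauchy problem on quad-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Veselov showed that the Cauchy problem for a 3D-consistent equation on a quad-graph is well-posed exactly when the initial path meets every strip once. Their proof maps the graph into a high-dimensional cube and modifies it by erasing and inserting strips. We prove the whole theorem on the fixed graph from one fact: the Möbius maps that a solution attaches to the edges have trivial product around every face. Uniqueness and overdeterminacy both follow in a few lines, by letting the spectral parameter tend to the label of a strip. Existence and underdeterminacy follow from a single induction.

## 1. The theorem

**The equation.** Let $Q(a,b,p,q;\alpha,\beta)$ be affine in each of the fields $a,b,p,q$. It lives on a quadrilateral whose edges $ab,pq$ carry the label $\alpha$ and whose edges $ap,bq$ carry the label $\beta$. It has the symmetries of the square:
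$$Q(a,b,p,q;\alpha,\beta)=\pm Q(a,p,b,q;\beta,\alpha)=\pm Q(b,a,q,p;\alpha,\beta).\tag{1}$$
Fields take values in $\mathbb P^1=\mathbb{CP}^1$, and the value $\infty$ is treated in the usual second chart.

The paper [AV] does not specify how $Q$ depends on the labels. We take the labels to range over a domain $\Lambda\subset\mathbb C$, and the coefficients of $Q$ to be holomorphic in them after clearing denominators. This holds for every equation considered in [AV]: the whole Adler–Bobenko–Suris (ABS) list [ABS1] and the linear wave equation.

The equation $Q=0$ is *3D-consistent* if, for generic labels $\alpha_1,\alpha_2,\alpha_3$ and generic values $v,v_1,v_2,v_3$ at a vertex of a cube and its three neighbours, the six face equations have a common solution $v_{12},v_{13},v_{23},v_{123}$. Since $\mathbb P^1$ is compact, taking limits then gives a common solution for **all** labels and **all** $v,v_1,v_2,v_3$.

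**The graph.** Let $\Gamma$ be a finite, connected, simply connected planar complex that is a union of quadrilateral faces. A *strip*, or characteristic, is a class of edges under the equivalence relation generated by being opposite in a face. Each face belongs to two strips, which *cross* there. A *labelling* gives each strip a label, and hence each face a *face polynomial* $Q(\,\cdot\,;\alpha,\beta)$. It is *proper* if every face polynomial is irreducible and of degree one in each field.

A *solution* is a function on the vertices that satisfies all face equations. It is *nonsingular* if, on every face, the four partial derivatives of $Q$ with respect to the fields are nonzero. *Generic data* are data outside a proper algebraic subset.

**Theorem** (Adler–Veselov [AV, Theorem 2]). *Let $Q$ be 3D-consistent, let $\Gamma$ be properly labelled, and prescribe generic data on the vertices of a simple path $P$.*

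1. *If every strip contains exactly one edge of $P$, there is exactly one nonsingular solution.*
2. *If some strip contains more than one edge of $P$, there is no nonsingular solution.*
3. *If some strip contains no edge of $P$, then a nonsingular solution, if it exists, is not unique.*

**Previous work.** The journal version of [AV] assumed nonsingularity tacitly. The assumption was made explicit in Adler's 2010 thesis and in the revised arXiv version, whose statement is the one above. Van der Kamp [K] showed by examples that it cannot be dropped. The theorem is also presented in [BS2, §4.4].

The only proof I know is that of [AV]. For existence, it maps $\Gamma$ into a cube whose dimension is the length of $P$ and solves the equation on that entire cube. Part 2 uses a Bäcklund transformation. Part 3 erases a strip and reinserts it, with a vertex identification for self-tangent strips. Uniqueness is proved by erasing the strips one at a time, which requires each transformed solution to be nonsingular again. The Bäcklund theorem behind the last three arguments, [AV, Theorem 1], is stated for the ABS list.

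**What is new.** The proof below uses no cube of dimension greater than three and never changes the graph. It never transforms an arbitrary solution, so the question of preserving its nonsingularity does not arise. The main new step is Proposition 3, which gives both uniqueness and part 2 and needs no genericity. Neither the ABS classification nor the tetrahedron property is used.

The proof occupies §§2–5. Closed strips, self-tangent strips, multiple crossings and equal labels on non-crossing strips need no separate treatment. Section 6 has two complements: existence when a strip crosses itself, and part 3 for non-generic data.

**Borrowed ideas.** The edge maps of §2 are the zero-curvature representation of [BS1, N]. The relation between their determinant and singular solutions is from [ABS2]. Lax matrices are evaluated at the label of a strip in [AV, §5], in a refactorization argument for the discrete potential KdV equation. The induction in §4 is a version of the strip insertion of [AV], carried out on a fixed graph and only for generic solutions. No result of these papers is assumed.

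## 2. Transport along edges

Fix $a,b$ and write
$$Q(a,b,p,q;\alpha,\lambda)=c_{11}pq+c_{10}p+c_{01}q+c_{00}.$$
Put
$$h(a,b;\alpha,\lambda)=c_{10}c_{01}-c_{11}c_{00}=Q_pQ_q-QQ_{pq}.\tag{2}$$
If $h\ne0$, the equation $Q=0$ defines a Möbius map $M(a,b;\alpha,\lambda):p\mapsto q$. If $h=0$, we say that $M$ is undefined. On a solution, $h=Q_pQ_q$. Together with (1), this gives:

> **(N)** A solution on a face is nonsingular if and only if $M$ is defined on each of its four edges when $\lambda$ is the label of the two adjacent edges.

For a function $v$ on the vertices and an oriented edge $xy$ with label $\alpha$, define the *transport*
$$T_{xy}(\lambda)=M(v(x),v(y);\alpha,\lambda).$$
By (1), $T_{yx}=T_{xy}^{-1}$. For a walk $\gamma$, let $T_\gamma(\lambda)$ be the composite of the transports along it. It is continuous in $\lambda$ wherever all its factors are defined.

**Lemma 1.** *Let $v$ be a nonsingular solution on one face, and let $T_e(\lambda)$ be defined on its four edges. Then transport around the face is the identity. The four values obtained by transporting any $p\in\mathbb P^1$ from one corner to the others again solve the face equation.*

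*Proof.* Make the face the bottom of a cube with vertical label $\lambda$. Prescribe $v$ at the chosen corner and its two neighbours in the face, and $p$ above the corner. Take a common solution of the six equations. By nonsingularity it equals $v$ at the fourth bottom vertex. The side equations say that the top values are related by transport along all four edges. The top equation is the face equation. ∎

For the induction in §4 we allow some strips to be *frozen*. Call $v$ a *partial solution* if:

- $v$ has equal values at the two ends of each frozen edge;
- on every other edge, $T_e(\lambda)$ is defined for at least one $\lambda$;
- $v$ is a nonsingular solution on each face with no frozen edge.

On frozen edges we set $T_e=\mathrm{id}$. By (N), a nonsingular solution is a partial solution with nothing frozen.

**Lemma 2.** *Let $v$ be a partial solution. For $\lambda$ outside a discrete set, every $T_\gamma(\lambda)$ is defined and depends only on the endpoints of $\gamma$.*

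*Proof.* On each unfrozen edge, $h$ is a holomorphic function of $\lambda$ that is not identically zero. Discard the zeros of these functions. Transport around a face with no frozen edge is trivial by Lemma 1. If exactly one strip of a face is frozen, its other two edges carry the same map. If both are frozen, all four maps are the identity. So transport around every face is trivial, and the claim follows because $\Gamma$ is simply connected. ∎

## 3. Uniqueness

**Proposition 3.** *Let $u$ and $v$ be nonsingular solutions that agree on a connected subgraph $A$. Let $xy$ be an edge with $x\in A$ whose strip contains an edge of $A$. Then $u(y)=v(y)$.*

*Proof.* Let $\alpha$ be the label of the strip. Follow the strip from an edge $x'y'$ of $A$ to $xy$, naming the ends so that one side of the strip is a walk $\gamma$ from $x'$ to $x$. By (N) and the face equations along the strip, $T^u_\gamma(\alpha)$ and $T^v_\gamma(\alpha)$ are defined, and
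$$u(y)=T^u_\gamma(\alpha)\,u(y'),\qquad v(y)=T^v_\gamma(\alpha)\,v(y').$$
Let $\delta$ be a walk in $A$ from $x'$ to $x$. By Lemma 2, for $\lambda$ outside a discrete set,
$$T^u_\gamma(\lambda)=T^u_\delta(\lambda)=T^v_\delta(\lambda)=T^v_\gamma(\lambda).$$
Let $\lambda\to\alpha$ in the two outer terms, and use $u(y')=v(y')$. ∎

The two middle terms may well be undefined at $\lambda=\alpha$. Taking the limit removes the need to examine such degenerations.

## 4. Existence

Let $W$ be a walk that passes through every edge. Number the strips $C_1,\dots,C_s$ in the order in which $W$ first uses them. Let $y_0$ be the starting vertex of $W$, and let $y_k$ be the vertex that $W$ reaches by its first edge in $C_k$. Call $y_0,\dots,y_s$ the *marks* of $W$.

**Proposition 4.** *For generic $t_0,\dots,t_s$ there is a nonsingular solution with $v(y_k)=t_k$ for all $k$. It depends rationally on $t_0,\dots,t_s$.*

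Let $K\subset\mathbb C$ be the field generated by the coefficients of the finitely many face polynomials. *Independent* will mean algebraically independent over $K$. We need one elementary fact about a face polynomial $Q$.

> **(G)** If $a,b$ are independent, then $h(a,b)\neq0$. If $a,b,p$ are independent and $Q(a,b,p,q)=0$, then any three of $a,b,p,q$ are independent.

Indeed, $Q$ is irreducible and divides no nonzero polynomial in only three of the fields. So it does not divide $Q_pQ_q$, and $h$ is a nonzero polynomial by (2). For the second claim, $q$ is finite because $Q_q(a,b,p)\ne0$. The relations among $a,b,p,q$ over $K$ form a prime ideal of height one containing $Q$. This ideal is therefore $(Q)$, so no nonzero relation involves only three of the fields.

*Proof of Proposition 4.* Here we assume that no strip crosses itself. This is a hypothesis in the journal version of [AV], and for the ABS list it follows from properness. It is removed in §6.1.

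Take independent $t_0,\dots,t_s\in\mathbb C$ and put $K_k=K(t_0,\dots,t_k)$. We start with the constant function $v_0=t_0$ and unfreeze the strips one at a time. We construct functions $v_k$ with the following properties.

- **(a)** All values of $v_k$ lie in $K_k$ and are transcendental over $K$, and $v_k(y_j)=t_j$ for $j\le k$.
- **(b)** The two values on an edge of $C_j$ are independent if $j\le k$, and equal if $j>k$.
- **(c)** The equation holds on each face both of whose strips are among $C_1,\dots,C_k$.

By (G) and (N), such a $v_k$ is a partial solution with $C_{k+1},\dots,C_s$ frozen.

Suppose $v=v_{k-1}$ is given. Let $C=C_k$ have label $\alpha$, and call $C_1,\dots,C_{k-1}$ the *old* strips.

*The far side of $C$.* Follow $C$ and orient its edges from left to right. Let the *level* $n(x)$ be the signed number of edges of $C$ on a walk from $y_0$ to $x$. It is well defined, because the signed number around each face is zero. It vanishes on $W$ until $W$ first uses $C$, and we choose the sign so that $n(y_k)=1$. Since $C$ does not cross itself, $n$ is constant along each side of $C$, and so takes only the values $0$ and $1$.

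Let $R$ be the union of the faces on which $n$ is not identically zero. It contains the faces of $C$. It is connected, because a walk from a vertex of nonzero level to $y_0$ stays in $R$ until it reaches $C$.

If an old strip does not cross $C$, then $n$ is constant on its faces. The constant is $0$, because $W$ uses that strip before $C$. Hence **every old strip with an edge in $R$ crosses $C$**. By (b) and (G), $T_e(\alpha)$ is therefore defined on every edge of $R$.

*The new function.* For $x\in R$ put
$$w(x)=T_\gamma(\alpha)\,t_k,$$
where $\gamma$ is any walk in $R$ from $y_k$ to $x$. By Lemma 2 and continuity in $\lambda$, the choice of $\gamma$ does not matter. Set
$$v_k=v\ \text{ on level }0,\qquad v_k=w\ \text{ on level }1.$$

*Verification.* Each $w(x)$ is the image of $t_k$ under a Möbius map over $K_{k-1}$. So it lies in $K_k$ and is transcendental over $K_{k-1}$. This gives (a), and it gives (b) on the edges of $C$. On an old edge $yy'$ in $R$ with label $\beta$, the definition of $w$ says
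$$Q\big(v(y),v(y'),w(y),w(y');\beta,\alpha\big)=0,\tag{3}$$
so $w(y),w(y')$ are independent by (G). Along an edge of a later strip, none of $n,v,w$ changes. This proves (b).

A face with two old strips lies on one level. Its equation holds by induction on level $0$, and by Lemma 1 on level $1$. A face where $C$ crosses an old strip has an old edge $xx'$ on level $0$ and the opposite edge $yy'$ on level $1$. Since $C$ was frozen for $v$, we have $v(x)=v(y)$ and $v(x')=v(y')$. So the equation of this face is (3). This proves (c).

Finally, $v_s$ is a nonsingular solution whose values are rational functions of $t_0,\dots,t_s$ over $K$. Since the $t_j$ are independent, the face equations are identities and the partial derivatives are nonzero rational functions. The same formulas therefore give a nonsingular solution for generic $t_0,\dots,t_s$. ∎

## 5. Proof of the theorem

Extend $P$ to a walk $W$ through every edge. Each step of $W$ either ends at a mark or uses a strip that $W$ has used before. Applying Proposition 3 step by step gives:

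> **(U)** Two nonsingular solutions that agree at the marks on an initial segment of $W$ agree on that whole segment.

**Part 1.** The marks are exactly the vertices of $P$. Proposition 4 gives existence, and (U) gives uniqueness.

**Part 2.** Let $z$ be the vertex that $P$ reaches when it uses some strip for the second time. By Proposition 3, the value of a nonsingular solution at $z$ is determined by its values at the earlier vertices of $P$. So the set of data admitting a nonsingular solution has empty interior. This set is a projection of a constructible set, hence constructible. It therefore lies in a proper algebraic subset.

**Part 3.** By part 2 we may assume that $P$ uses no strip twice. Its vertices are then $y_0,\dots,y_r$ with $r<s$. For generic $t_0,\dots,t_r$, Proposition 4 gives a different nonsingular solution for each generic choice of $t_{r+1},\dots,t_s$. ∎

Proposition 4 and (U) hold for any walk $W$ through every edge, so we have also proved the following.

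**Corollary.** *On every properly labelled $\Gamma$ with $s$ strips, generic values at the $s+1$ marks of $W$ determine exactly one nonsingular solution.*

For finite $\Gamma$, this answers the question in [AV, §4] of how to describe the general solution when no connected subgraph meets every strip exactly once. The number $s+1$ agrees with the count of initial values in [K, §3].

## 6. Two complements

### 6.1. Self-crossing strips

Self-crossings were excluded only in the induction step of Proposition 4. Suppose that $C$ crosses itself, as can happen for the linear wave equation. Then $Q(\,\cdot\,;\alpha,\alpha)$ is a face polynomial. The construction of $n$, $R$ and $w$ is unchanged, but $n$ may now take other integer values, and we need a function for each level.

For independent $a,b$ put $f(a,b)=M(a,b;\alpha,\alpha)\,b$, so that
$$Q(a,b,b,f(a,b);\alpha,\alpha)=0.$$
Call a solution on a face *free* if any three of its values are independent.

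**Claim.** *The rational function $f(a,b)$ is nonconstant in $a$. If $(a,a',b,b')$ is a free solution of a face polynomial $Q(\,\cdot\,;\beta,\alpha)$, then so is $(b,b',f(a,b),f(a',b'))$.*

*Proof.* On this face, with $\lambda=\alpha$, transport the value $b$ from the corner $a$ to the corner $b'$ by both routes. Lemma 1 gives
$$M(b,b';\beta,\alpha)\,f(a,b)=f(a',b').\tag{4}$$
Suppose that $f(a,b)=\varphi(b)$. Apply (4) to a free solution with $\beta=\alpha$:
$$M(b,b';\alpha,\alpha)\,\varphi(b)=\varphi(b')=f(b,b')=M(b,b';\alpha,\alpha)\,b'.$$
Then $b'=\varphi(b)$, which contradicts independence. So $f$ depends on $a$. It follows that $b,b',f(a,b)$ are independent, and (4) and (G) finish the proof. ∎

On $R$ define $w_0=v$, $w_1=w$, and
$$w_{m+1}=f(w_{m-1},w_m)\quad(m\ge1),\qquad w_{m-1}=f(w_{m+1},w_m)\quad(m\le0).$$
By the Claim and (1), induction in both directions gives the following for every $m$.

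- At each vertex, $w_m,w_{m+1}$ are independent, and $Q(w_{m-1},w_m,w_m,w_{m+1};\alpha,\alpha)=0$.
- On each old edge, (3) holds with $w_m,w_{m+1}$ in place of $v,w$, and this solution is free. Hence, by Lemma 1, $w_m$ solves every face of $R$ with two old strips.
- On every other edge, the two values of $w_m$ are equal.

Set $v_k(x)=w_{n(x)}(x)$ on $R$, and $v_k=v$ elsewhere. Properties (a)–(c) are checked as before, with one new case. A face where $C$ crosses itself has levels $m-1,m,m,m+1$, and every $w_j$ is constant on it. Its equation is the one in the first item above. This proves Proposition 4, and hence the theorem, for every proper labelling. ∎

### 6.2. Part 3 for arbitrary data

The theorem concerns generic data, but part 3 holds without that assumption.

**Proposition 5.** *If $P$ meets exactly $r$ of the $s$ strips, then every nonsingular solution lies in a family of nonsingular solutions, of dimension at least $s-r$, with the same values on $P$.*

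*Proof.* Let $\Gamma$ have $N$ vertices, and choose a spanning tree. The remaining edges form a spanning tree of the dual graph, rooted at the outer region. Working from its leaves, build $\Gamma$ from the first tree by adding one edge and one face at a time. Every intermediate complex is simply connected.

Initially there are $N-1$ strips, each a single edge. Adding a face $x'xyy'$ with new edge $x'y'$ lowers the number of strips by one, unless $xx'$ and $yy'$ already lie in the same strip. So exactly $N-1-s$ faces lower the number. Call these faces *essential*.

Let $U\subset(\mathbb P^1)^N$ be the open set on which all the maps in (N), for all faces of $\Gamma$, are defined. We claim that on $U$ the equation of an inessential face follows from those of the earlier faces.

Indeed, $xx'$ and $yy'$ are joined by a strip of earlier faces, with label $\alpha$ say. Since the plane is orientable, one side $\gamma$ of this strip runs from $x$ to $y$. Thus $T_\gamma(\alpha)\,v(x')=v(y')$. Lemma 2, applied to the earlier complex, and continuity give $T_\gamma(\alpha)=T_{xy}(\alpha)$. So $T_{xy}(\alpha)\,v(x')=v(y')$, which is the equation of the new face.

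The nonsingular solutions are therefore cut out in $U$ by $N-1-s$ equations. Fixing the values at the $r+1$ marks on $P$ adds $r+1$ equations. Each equation lowers the local dimension by at most one, so the resulting set has dimension at least $s-r$ at the given solution. By (U), all its members agree on $P$. ∎
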